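\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{teo}{Theorem}
\newtheorem{main}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Sing}{Sing}

\numberwithin{equation}{section}

\begin{document}

\title[Invariant curves on singular surfaces: a short proof]
{Invariant curves on singular surfaces:\\ a short proof of a theorem of Santos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{37F75, 32S65}
\keywords{Foliations, Separatrices, Normal Surface Singularities}

\begin{abstract}
A theorem of E. A. Santos says that a holomorphic foliation on a germ of normal surface has a separatrix, provided that its normal sheaf is $\mathbb Q$-Gorenstein and that no saddle-node appears in its reduction of singularities. We give a short proof. The residual representation, the Picard group of the exceptional curve and the cyclic covering of the original argument are replaced by one application of the triangle inequality. We also show by an example that the condition on saddle-nodes cannot be dropped.
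\end{abstract}

\maketitle

\section{Introduction}

A {\it separatrix} of a holomorphic foliation at a point $p$ is an irreducible germ of invariant analytic curve through $p$. The problem of its existence goes back to C. Briot and J. Bouquet. On smooth surfaces it was settled in 1982 by C. Camacho and P. Sad \cite{CS}.

\begin{teo}[Camacho--Sad]
Every germ of holomorphic foliation on $(\mathbb C^2,0)$ has a separatrix.
\end{teo}

Six years later Camacho \cite{C} allowed the surface to be singular.

\begin{teo}[Camacho]
Every holomorphic foliation on a germ of normal surface whose resolution graph is a tree has a separatrix.
\end{teo}

Shorter proofs were found by M. Toma \cite{Toma} for the first theorem and by M. Sebastiani \cite{Seb} for the second. When the graph has cycles, separatrices may fail to exist \cite{C}, even if the foliation is generated by a vector field with an isolated zero \cite{Guillot}.

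Let us fix the terminology. A singular point of a foliation on a smooth surface is {\it reduced} if some local generating vector field has eigenvalues $1$ and $\lambda\notin\mathbb Q_{>0}$ there. It is a {\it saddle-node} if $\lambda=0$, and {\it non degenerate} if $\lambda\neq0$. By a foliation $\mathcal F$ on a normal surface $X$ we mean a foliation on the smooth part of $X$, and its {\it normal sheaf} $N_{\mathcal F}$ is the direct image on $X$ of its normal bundle.

E. A. Santos \cite{Santos} found a criterion for the existence of a separatrix which puts no restriction on the graph. After recalling some classical facts and defining residues in Section \ref{S:residues}, we prove it in Section \ref{S:existence}.

\begin{main}[Santos; Theorem \ref{T:main} below]\label{T:intro}
Let $\mathcal F$ be a foliation on a normal surface $X$, and let $p\in X$. Assume that $N_{\mathcal F}$ is $\mathbb Q$-Gorenstein and that the reduction of singularities of $\mathcal F$ over $p$ contains no saddle-node. Then $\mathcal F$ has a separatrix at $p$.
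\end{main}

Here {\it $\mathbb Q$-Gorenstein} means that the $k$-th power of the sheaf is locally trivial for some $k\geq1$. Either tensor or reflexive powers may be understood, since we use triviality only on a punctured neighbourhood of $p$.

The only earlier proof we know is that of \cite{Santos}; the survey \cite[Section 4]{Pereira} records the statement and presents Santos' method for the Camacho--Sad theorem. Our argument begins as his does. If there is no separatrix, a self-intersection computation shows that a power of the logarithmic conormal bundle is trivial near the exceptional curve $E$. This is Step 1 below, and it is due to Santos, except that we use Levi's extension theorem in place of pseudoconvexity and a lemma of Ueda.

The simplification is in what follows. Santos attaches to the foliation a representation of the fundamental group of the dual graph, and proves that it is torsion by identifying it with a class in ${\rm Pic}(E)$. He extends this class to a flat bundle near $E$ and trivializes it on a cyclic covering. He then shows that the preimage of $E$ is still exceptional, and builds on it a complex divisor orthogonal to every component. We need none of these constructions. The $k$-th roots of the {\it absolute values} of the residues define a real divisor $M$ on $E$ itself, and the triangle inequality gives $M^2\geq0$, which is impossible.

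Passing to absolute values in this way is a familiar device of Perron--Frobenius theory \cite{Wielandt}. For $k=1$ the contradiction amounts to the known fact that logarithmic $1$-forms have no residues along an exceptional curve (see \cite{Wahl}). For trees, inequalities between real parts of indices are used by Camacho and R. Rosas \cite{CR}. Our general reference for foliations on surfaces is \cite{Brunella}.

\section{Indices and Residues}\label{S:residues}

\subsection{Classical Results}

Let $\mathcal F$ be a foliation on a normal surface $X$, and let $U$ be a small connected neighbourhood of $p\in X$. Resolution of surface singularities and Seidenberg's theorem \cite{Seidenberg} provide a smooth surface $Y$ and a proper map $f:Y\to U$, biholomorphic over $U-\{p\}$, with two properties:
\begin{enumerate}
\item $E=f^{-1}(p)=E_1\cup\dots\cup E_n$, $n\geq 1$, is a normal crossing curve with smooth compact irreducible components $E_i$;
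\item the foliation $\mathcal G=f^*\mathcal F$ has only reduced singularities.
\end{enumerate}
The hypothesis on saddle-nodes in Theorem \ref{T:intro} says that the singularities of $\mathcal G$ on $E$ are non degenerate, a property preserved by further blow-ups. We keep this notation throughout, and we use four standard results.

\begin{thm}[Du Val, Mumford \cite{Mumford}]\label{T:neg}
If $D=\sum d_iE_i\neq0$, with $d_i\in\mathbb R$, then $D^2<0$.
\end{thm}

\begin{thm}[Levi; {\cite[Chapter 4]{Fischer}}]\label{T:Levi}
Every meromorphic function on $U-\{p\}$ extends to a meromorphic function on $U$.
\end{thm}

\begin{thm}[Briot--Bouquet; {\cite{MM}, \cite[Chapter 1]{Brunella}}]\label{T:BB}
A reduced non degenerate singularity has exactly two separatrices. They are smooth and transverse.
\end{thm}

\begin{thm}[Index formula; {\cite{CS}, \cite[Chapter 3]{Brunella}}]\label{T:CS}
A smooth compact $\mathcal G$-invariant curve $C$ satisfies
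\[
C^2=\sum_{q\in C\cap\Sing(\mathcal G)}\CS(\mathcal G,C,q).
\]
If, in coordinates centred at $q$, we have $C=\{x=0\}$ and $\mathcal G$ is defined by $ay\,dx+bx\,dy$, where $a,b$ are holomorphic and $a(q)\neq0$, then $\CS(\mathcal G,C,q)=-b(q)/a(q)$.
\end{thm}

\subsection{The Logarithmic Conormal Bundle}

Put $L=N^*_{\mathcal G}\otimes\mathcal O_Y(E)$. This line bundle is locally generated by the meromorphic form $\omega/h$, where $\omega$ is a holomorphic $1$-form with isolated zeros defining $\mathcal G$, and $h$ is a reduced equation of $E$.

\begin{lemma}\label{L:local}
Suppose that $\mathcal G$ has no saddle-node on $E$ and that $\mathcal F$ has no separatrix at $p$. Then $E$ is invariant, and the singularities of $\mathcal G$ on $E$ are exactly the crossing points of $E$. In suitable coordinates at each point of $E$, the bundle $L$ is generated by
\begin{equation}\label{E:local}
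\eta=\frac{dx}{x}\quad\text{if }E=\{x=0\},\qquad
\eta=a\frac{dx}{x}+b\frac{dy}{y}\quad\text{if }E=\{xy=0\},
\end{equation}
where $a$ and $b$ are holomorphic functions without zeros.
\end{lemma}

\begin{proof}
Every germ of invariant curve at a point of $E$ lies in $E$, for otherwise $f$ would send one of its branches to a separatrix of $\mathcal F$. Applying this to the leaf through a general point of $E_i$, we see that each $E_i$ is invariant. So the branches of $E$ at any point $q$ are exactly the separatrices of $\mathcal G$ at $q$.

If $\mathcal G$ is regular at $q$, choose coordinates in which it is defined by $dx$. Then $E=\{x=0\}$. If $\mathcal G$ is singular at $q$, then $E=\{xy=0\}$ in suitable coordinates, by Theorem \ref{T:BB}. Invariance of the axes gives $\omega=ay\,dx+bx\,dy$, and the eigenvalues $b(q)$ and $-a(q)$ are non zero.
\end{proof}

Recall that the {\it residue} of a logarithmic form along $\{x=0\}$ is the restriction to this curve of the coefficient of $dx/x$. It is $\mathcal O_Y$-linear and independent of the coordinates. The residues of the generators \eqref{E:local} vanish nowhere. Thus, in the situation of the lemma, the residue along $E_i$ is an isomorphism $L|_{E_i}\to\mathcal O_{E_i}$. Its $k$-th tensor power is an isomorphism
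\begin{equation}\label{E:res}
\Res_i:L^{\otimes k}|_{E_i}\xrightarrow{\ \sim\ }\mathcal O_{E_i},\qquad
g\,\eta^{\otimes k}\longmapsto g|_{E_i}\,(\Res_{E_i}\eta)^k.
\end{equation}

\section{Existence of a Separatrix}\label{S:existence}

\subsection{The $\mathbb Q$-Gorenstein Criterion}

\begin{thm}[Theorem \ref{T:intro}]\label{T:main}
If $N_{\mathcal F}$ is $\mathbb Q$-Gorenstein and $\mathcal G$ has no saddle-node on $E$, then $\mathcal F$ has a separatrix at $p$.
\end{thm}

\begin{proof}
Suppose there is none, so that Lemma \ref{L:local} and \eqref{E:res} apply. For $U$ small and some $k\geq1$, the bundle $(N^*_{\mathcal F})^{\otimes k}$ has a holomorphic section $s$ without zeros on $U-\{p\}$. We also regard $s$ as a section of $L^{\otimes k}$ on $Y-E$.

\smallskip
{\it Step 1: $s$ extends to $Y$ without zeros or poles.}
Embed $U$ in some $\mathbb C^N$, and choose two coordinate functions $u,w$ with $du\wedge dw\not\equiv0$ on $U$. Being a symmetric differential, $s$ can be written as $\sum_{l=0}^k h_l\,du^l\,dw^{k-l}$ with $h_l$ meromorphic on $U-\{p\}$. By Theorem \ref{T:Levi} the $h_l$ are meromorphic on $U$, so $s$ is a meromorphic section of $L^{\otimes k}$ on $Y$. Its divisor $D$ is supported on $E$, and $D\cdot E_i=\deg L^{\otimes k}|_{E_i}=0$ for every $i$, by \eqref{E:res}. Hence $D^2=0$, and $D=0$ by Theorem \ref{T:neg}.

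\smallskip
{\it Step 2: absolute values of the residues.}
By Step 1, $\Res_i(s)$ is a holomorphic function without zeros on the compact curve $E_i$, that is, a non zero constant. Put
\[
m_i=|\Res_i(s)|^{1/k}>0,\qquad M=\sum_{i=1}^n m_iE_i .
\]
At a crossing point $q$ of $E_i=\{x=0\}$ and $E_j=\{y=0\}$, write $s=g\,\eta^{\otimes k}$ with $\eta$ as in \eqref{E:local}. Then $\Res_i(s)=g(q)a(q)^k$ and $\Res_j(s)=g(q)b(q)^k$, so
\begin{equation}\label{E:modulus}
|\CS(\mathcal G,E_i,q)|=\left|\frac{b(q)}{a(q)}\right|=\frac{m_j}{m_i}.
\end{equation}
The crossing points are the only singularities of $\mathcal G$ on $E_i$. Theorem \ref{T:CS} and the triangle inequality therefore give
\[
-E_i^2\ \leq\ \sum_q|\CS(\mathcal G,E_i,q)|\ =\ \sum_{j\neq i}\frac{m_j}{m_i}\,E_i\cdot E_j .
\]
This says that $M\cdot E_i\geq0$ for every $i$. Hence $M^2=\sum_i m_i\,(M\cdot E_i)\geq0$, contradicting Theorem \ref{T:neg}.
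\end{proof}

The same argument gives a little more.

\begin{remark}
Step 2 uses only the restriction of $s$ to $E$. So, as in the last theorem of \cite{Santos}, the $\mathbb Q$-Gorenstein condition may be weakened to $N_{\mathcal G}^{\otimes k}|_E\simeq\mathcal O_Y(A)|_E$ for some $k\geq 1$ and some divisor $A$ supported on $E$. Indeed, then $L^{\otimes k}|_E\simeq\mathcal O_Y(D)|_E$ with $D=kE-A$, and in the absence of a separatrix $D=0$ as at the end of Step 1.
\end{remark}

\subsection{Saddle-Nodes and Separatrices}

The following example, which plays no part in the proof, shows that Theorem \ref{T:intro} fails if saddle-nodes are allowed, even when $N_{\mathcal F}$ is trivial.

\begin{example}
Let $X=\{xyz+x^4+y^4+z^4=0\}\subset\mathbb C^3$ and $p=0$. Take distinct numbers $\alpha,\beta,\gamma$ with sum zero, and let $\mathcal F$ be defined by the restriction to $X$ of
\[
\omega=(\alpha yz+\gamma x^3)\,dx+(\beta zx+\alpha y^3)\,dy+(\gamma xy+\beta z^3)\,dz .
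\]
Let $f:Y\to X$ be the blow-up of the origin. The data are unchanged by a simultaneous cyclic permutation of $(x,y,z)$ and $(\alpha,\beta,\gamma)$, so it suffices to work in the chart $(x,y,z)=(t,tu,tw)$. Put
\[
Q=1+u^4+w^4,\qquad P=\gamma+\alpha u^4+\beta w^4 .
\]
Then $Y=\{uw+tQ=0\}$ is smooth along $E=\{t=uw=0\}$. Thus $p$ is an isolated hypersurface singularity, hence normal, and $E$ is a triangle of lines. The foliation $\mathcal G$ is defined by
\[
\theta=t^{-3}f^*\omega=\beta w\,du+\gamma u\,dw+P\,dt+\tfrac14\,t\,dP .
\]

At a smooth point of $E$, the function $t$ is a local coordinate on $Y$ and $w\,du+u\,dw+Q\,dt=0$. At such a point we get
\[
\theta=(\gamma-\beta)\,dt\quad\text{if }u=0,\qquad
\theta=(\alpha-\gamma)u^4\,dt\quad\text{if }w=0 .
\]
So $\mathcal G$ is regular and tangent to $E$ there. At the crossing point, $(u,w)$ are coordinates on $Y$, and substituting $t=-uw/Q$ gives $-Q\theta=aw\,du+bu\,dw$, where
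\[
a=P-\beta Q+(\alpha-4P/Q)u^4,\qquad b=P-\gamma Q+(\beta-4P/Q)w^4 .
\]
Since $a(0,0)=\gamma-\beta$ and $b(u,0)=(\alpha-\gamma)u^4$, this point is an isolated zero of $\theta$ and a saddle-node. A saddle-node has at most two separatrices \cite[Chapter 1]{Brunella}, and here they are the branches of $E$.

Every germ of invariant curve at a point of $E$ thus lies in $E$, and $\mathcal F$ has no separatrix at $p$. On the other hand, the restriction of $\omega$ has no zeros on a punctured neighbourhood of $p$ in $X$, so $N_{\mathcal F}$ is trivial near $p$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Brunella} M. Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem{C} C. Camacho, \emph{Quadratic forms and holomorphic foliations on singular surfaces}, Math. Ann. \textbf{282} (1988), 177--184.

\bibitem{CR} C. Camacho and R. Rosas, \emph{Invariant sets near singularities of holomorphic foliations}, arXiv:1312.0927.

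\bibitem{CS} C. Camacho and P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. (2) \textbf{115} (1982), 579--595.

\bibitem{Fischer} G. Fischer, \emph{Complex analytic geometry}, Lecture Notes in Math. 538, Springer, 1976.

\bibitem{Guillot} A. Guillot, \emph{Vector fields, separatrices and Kato surfaces}, Ann. Inst. Fourier (Grenoble) \textbf{64} (2014); arXiv:1204.2532.

\bibitem{MM} J.-F. Mattei and R. Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 469--523.

\bibitem{Mumford} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem{Pereira} J. V. Pereira, \emph{Closed meromorphic $1$-forms}, arXiv:2206.09745.

\bibitem{Santos} E. A. Santos, \emph{Invariant curves for holomorphic foliations on singular surfaces}, Ark. Mat. \textbf{58} (2020), 179--195. Our comparisons refer to arXiv:1810.11753.

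\bibitem{Seb} M. Sebastiani, \emph{Sur l'existence de s\'eparatrices locales des feuilletages des surfaces}, An. Acad. Brasil. Ci\^enc. \textbf{69} (1997), 159--162.

\bibitem{Seidenberg} A. Seidenberg, \emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. \textbf{90} (1968), 248--269.

\bibitem{Toma} M. Toma, \emph{A short proof of a theorem of Camacho and Sad}, Enseign. Math. (2) \textbf{45} (1999), 311--316.

\bibitem{Wahl} J. Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. \textbf{55} (1985), 269--288.

\bibitem{Wielandt} H. Wielandt, \emph{Unzerlegbare, nicht negative Matrizen}, Math. Z. \textbf{52} (1950), 642--648.

\end{thebibliography}

\end{document}
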